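\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\idot}{{\scriptscriptstyle\bullet}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\tr}{\operatorname{\mathsf{tr}}}
\newcommand{\Sec}{\operatorname{\mathsf{Sec}}}
\newcommand{\bimod}{\text{\upshape\sffamily -bimod}}

\title{Cyclic homology and the derived trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

There are two ways to attach cyclic homology to a cyclic bimodule
$M_\#$ over an associative algebra $A$, and both are due to
D.~Kaledin \cite{K1}. One can forget the action of $A$ and take the
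homology of the resulting cyclic vector space; for the diagonal
bimodule, this is Connes' definition of $HC_\idot(A)$. Or one can
first divide by commutators, in the derived sense, and take the
homology of the derived trace $L^\idot\tr_\#M_\#$. The second
procedure has the advantage of making sense for other tensor
categories with a trace. The main result of \cite{K1}, its
Proposition~4.9, says that the two procedures agree, and that they do
so for every object of the ambient abelian category
$\Sec(A\bimod_\#)$.

The proof in \cite{K1} reduces to free objects, computes each side
separately, and finds the same answer twice. The purpose of this note
is to show that neither side has to be computed. An element of a free
object can be drawn as a word written around a circle and cut into
pieces by bars. The word is made of elements of $A$ and of free
letters $x_0,\dots,x_{n-1}$, each letter occurring once. The
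differential erases bars, and the trace lets elements of $A$ slide
through them. Drawing one more bar immediately after $x_0$ commutes
with sliding, and it contracts the complex which computes the cyclic
homology of the {\em kernel} of the trace. The theorem follows at
once.

\medskip

The statement, the free objects and the reduction to them are
Kaledin's. So is the use of objects induced from the simplicial
category; in particular, it is noted in \cite[Section 3]{K1} that
tensors with one distinguished factor form such an object. Our
homotopy is a version of the classical contraction of the bar
resolution \cite[Chapter IX, \S 6]{CE}. What we add is the observation
that this one operator preserves commutators and so replaces all the
computations. We use no result of \cite{K1}; apart from elementary
homological algebra, we quote two textbook facts, stated in
Section~\ref{rec}.

Trace functors have since been developed much further, see
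\cite{K3,K4,Ko}. There are also Kaledin's lectures \cite{K2} on cyclic
homology, whose full text we have not been able to consult. The only
proof of the comparison theorem that we have seen is the one in
\cite{K1}, and it is with this proof that we compare ours.

\medskip

Section~\ref{rec} fixes notation for the cyclic category.
Section~\ref{sec} contains the definitions needed to state the theorem
and describes the free objects by words. The theorem is stated and
proved in Section~\ref{cmp}. In Section~\ref{disc} we list the steps
that have been removed, and record two extensions which come with the
same proof.

\section{Recollection on the cyclic category.}\label{rec}

We work over a field $k$ of arbitrary characteristic. Algebras are
associative and unital, and $\otimes$ means $\otimes_k$.

Connes' category $\Lambda$ has an object $[n]$ for each $n \geq 1$, a
circle with marked points $v \in \Z/n\Z$. A map $f:[n] \to [m]$ sends
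marked points to marked points, and it is determined by its fibers
together with their linear orders. Write $x_v$ for the point $v$ of
$[n]$, and record the ordered fiber $f^{-1}(w)$ as a word $s_w$. Then
\begin{itemize}
\item a map $f:[n] \to [m]$ is the same as a sequence
  $(s_0,\dots,s_{m-1})$ of possibly empty words whose concatenation
  $s_0 \cdots s_{m-1}$ is a cyclic rotation of $x_0 \cdots x_{n-1}$,
\end{itemize}
and maps are composed by substitution. (If $f$ is represented by a
non-decreasing map $\tilde f:\Z \to \Z$ with $\tilde f(i+n) = \tilde
f(i)+m$, then $s_w$ lists the interval $\tilde f^{-1}(w)$ modulo $n$.)

A {\em cyclic vector space} is a functor from $\Lambda$ to vector
spaces. An algebra $B$ gives an example $B_\#$: one puts $B_\#([n]) =
B^{\otimes n}$, and $f$ multiplies the tensor factors as prescribed by
the words $s_w$, the empty product being $1$. We will write
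$b_0|\dots|b_p$ for $b_0 \otimes \dots \otimes b_p$.

The maps in $\Lambda$ which preserve the point $0$ form a copy of the
category $\Delta^{opp}$, with $[p+1]$ in simplicial degree $p$. Its
face maps $d_i:[p+1] \to [p]$, $p \geq 1$, act on $B_\#$ by
\begin{equation}\label{faces}
\begin{aligned}
d_i(b_0|\dots|b_p) &= b_0|\dots|b_ib_{i+1}|\dots|b_p,
  \qquad 0 \leq i < p,\\
d_p(b_0|\dots|b_p) &= b_pb_0|b_1|\dots|b_{p-1}.
\end{aligned}
\end{equation}

For a small category $\Gamma$, let $H_\idot(\Gamma,-)$ be the left
derived functors of the colimit over $\Gamma$. If $E$ is a cyclic
vector space, or a complex of such, then
$$
HC_\idot(E) = H_\idot(\Lambda,E), \qquad
HH_\idot(E) = H_\idot(\Delta^{opp},E).
$$
Here are the two facts that we quote (\cite{C}, \cite[Sections 2.5 and
6.2]{L}).
\begin{itemize}
\item[(i)] For a simplicial vector space $X$, the groups
  $H_\idot(\Delta^{opp},X)$ are the homology of the complex $X_\idot$
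  with differential $d = \sum_i(-1)^id_i$.
\item[(ii)] There is a long exact sequence, functorial in $E$,
$$
\dots \to HH_i(E) \to HC_i(E) \overset{u}{\to} HC_{i-2}(E) \to
HH_{i-1}(E) \to \dots
$$
\end{itemize}
Periodic cyclic homology $HP_\idot(E)$ is the derived inverse limit of
cyclic homology along $u$. Thus a map which is an isomorphism on
$HC_\idot$ is an isomorphism on $HP_\idot$ and, by (ii) and the five
lemma, on $HH_\idot$.

We need the following standard form of Shapiro's Lemma.

\begin{lemma}\label{shap}
Let $E$ be a cyclic vector space with decompositions $E([m]) =
\bigoplus_{v \in \Z/m\Z}E([m])_v$ such that every map $f$ in $\Lambda$
sends the summand numbered $v$ into the summand numbered $f(v)$. Then
$HC_\idot(E)$ is the homology of the complex with terms $E([p+1])_0$,
$p \geq 0$, and differential $d = \sum_i(-1)^id_i$.
\end{lemma}

\begin{proof}
The summands form a functor $X$ on the category $\Gamma$ of pairs
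$\langle [m],v \rangle$ and maps preserving the chosen point. This
category is equivalent to its full subcategory $\Delta^{opp}$ of pairs
with $v=0$. Pullback along $j:\Gamma \to \Lambda$ has a left adjoint
$j_!$, the direct sum over $v$, and $E = j_!X$. Both $j_!$ and $j^*$
are exact, so $j_!$ takes projective resolutions to projective
resolutions. Moreover $\varinjlim_\Lambda \circ\, j_! =
\varinjlim_\Gamma$, since $j^*$ preserves constant functors. Hence
$HC_\idot(E) = H_\idot(\Delta^{opp},X)$, and (i) applies.
\end{proof}

\section{Sections and their traces.}\label{sec}

Fix an algebra $A$. We first spell out the definitions of
\cite[Sections 2 and 4]{K1}. For $a \in A$ and $v \in \Z/n\Z$, let
$a_v \in A^{\otimes n}$ have $a$ in position $v$ and $1$ elsewhere. On
any $A^{\otimes n}$-bimodule $N$ we have the {\em commutator maps}
$$
c^a_v:N \to N, \qquad c^a_v(y) = ya_v - a_{v+1}y.
$$
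Let $K(N) \subset N$ be the sum of their images, for all $a$ and
$v$. The {\em trace} of $N$ is the vector space $\tr N = N/K(N)$.

A map $f = (s_0,\dots,s_{m-1}):[n] \to [m]$ turns $N$ into an
$A^{\otimes m}$-bimodule $f_!N$. To form it, divide $N$ by the images
of those $c^a_v$ for which $x_v$ is not the last letter of its word,
and tensor the result with one copy of $A$ for each empty word. The
$w$-th factor of $A^{\otimes m}$ acts on the left through the first
letter of $s_w$ and on the right through the last one; if $s_w$ is
empty, it acts on its own copy of $A$. So when $N$ is an external
product of $n$ bimodules over $A$, the functor $f_!$ multiplies them
over $A$ as prescribed by the words $s_w$. There are canonical
isomorphisms $g_!f_! \cong (gf)_!$, and linear maps $\eta_f:N \to
f_!N$, $y \mapsto \bar y \otimes 1 \otimes \dots \otimes 1$, with
$\eta_g\eta_f = \eta_{gf}$.

\begin{defn}
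A {\em section} $M_\#$ consists of $A^{\otimes n}$-bimodules
$M_\#([n])$, $n \geq 1$, and bimodule maps $\iota_f:f_!M_\#([n]) \to
M_\#([m])$, one for each $f:[n] \to [m]$, such that
\begin{equation}\label{cocycle}
\iota_{\id} = \id, \qquad \iota_{gf} = \iota_g \circ g_!(\iota_f).
\end{equation}
The category of sections is denoted by $\Sec(A\bimod_\#)$.
\end{defn}

Cyclic bimodules are the sections for which all the $\iota_f$ are
invertible; we will not impose this condition. Since the functors
$f_!$ preserve cokernels and direct sums, $\Sec(A\bimod_\#)$ is
abelian, with kernels, cokernels and direct sums taken termwise.

Every section is a cyclic vector space, with $f$ acting by
$\iota_f\eta_f$. The subspaces $K(M_\#([n]))$ are preserved by this
action. Indeed, $\iota_f$ commutes with the commutator maps, and
$\eta_fc^a_v = 0$ unless $x_v$ is the last letter of some $s_w$. In
that case $x_{v+1}$ is the first letter of the cyclically next
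non-empty word $s_{w+r}$, $1 \leq r \leq m$, and we have a telescoping
sum
$$
\eta_fc^a_v = (c^a_w + \dots + c^a_{w+r-1})\eta_f.
$$
We thus have a functorial exact sequence of cyclic vector spaces
\begin{equation}\label{ses}
0 \longrightarrow K(M_\#) \longrightarrow M_\# \longrightarrow
\tr_\#M_\# \longrightarrow 0,
\end{equation}
where $\tr_\#$ is the termwise trace.

\medskip

Now we describe the free sections. Fix $n \geq 1$, and let $B$ be the
free product of $A$ with the free algebra $k\langle x_0,\dots,x_{n-1}
\rangle$. It is graded by words, $B = \bigoplus_sB_s$, where
$$
B_\emptyset = A, \qquad
B_{x_{v_1} \cdots x_{v_r}} = Ax_{v_1}A \cdots Ax_{v_r}A \cong
A^{\otimes (r+1)},
$$
and multiplication identifies $B_s \otimes_A B_t$ with $B_{st}$. The
space $F = B_{x_0} \otimes \dots \otimes B_{x_{n-1}}$ is the free
$A^{\otimes n}$-bimodule on the generator $x_0|\dots|x_{n-1}$. Put
\begin{equation}\label{free}
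P^n([m]) = \bigoplus_{f:[n] \to [m]}f_!F =
\bigoplus_{(s_0,\dots,s_{m-1}):[n] \to [m]}
B_{s_0} \otimes \dots \otimes B_{s_{m-1}} \subset B^{\otimes m}.
\end{equation}
The isomorphisms $g_!f_!F \cong (gf)_!F$ make $P^n$ a section. They
are given by multiplication in $B$, so as a cyclic vector space, $P^n$
is a subobject of $B_\#$.

\begin{lemma}\label{proj}
The sections $P^n$ are projective, and every section is a quotient of
a direct sum of them.
\end{lemma}

\begin{proof}
This is the Yoneda Lemma. A map of sections $P^n \to M_\#$ which
restricts to $\phi:F \to M_\#([n])$ must equal $\iota_f \circ
f_!(\phi)$ on $f_!F$, and by \eqref{cocycle}, this formula defines a
map of sections for any bimodule map $\phi$. So evaluation at the
generator identifies $\Hom(P^n,M_\#)$ with $M_\#([n])$, which gives
both claims.
\end{proof}

\section{Comparison theorem.}\label{cmp}

Let $M_\#$ be a section, and let $Q_\idot \to M_\#$ be a projective
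resolution. The derived trace is $L^\idot\tr_\#M_\# = \tr_\#Q_\idot$,
and the diagram $M_\# \overset{\sim}{\gets} Q_\idot \to \tr_\#Q_\idot$
defines the natural map
\begin{equation}\label{natu}
M_\# \to L^\idot\tr_\#M_\#
\end{equation}
in the derived category $\D(\Lambda,k)$ of cyclic vector spaces. As
usual, it does not depend on the resolution. By \eqref{ses}, its
failure to be an isomorphism is measured by the commutators in
$Q_\idot$, so it is these that we study.

\begin{lemma}\label{key}
For any $n \geq 1$, we have $HC_\idot(K(P^n)) = 0$.
\end{lemma}

\begin{proof}
In each summand of \eqref{free}, the letter $x_0$ occurs in exactly
one tensor factor. Sorting the summands by the number of this factor
gives a decomposition of $P^n$ as in Lemma~\ref{shap}. Its pieces are
sub-bimodules, so it induces such a decomposition of $K(P^n)$.
Therefore $HC_\idot(K(P^n))$ is the homology of the complex
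$K(X_\idot)$, where $X_p \subset P^n([p+1])$ is the sum of the
summands with $x_0$ in the $0$-th factor, and the faces are given by
\eqref{faces}.

Define $h:X_p \to X_{p+1}$ by putting a bar after $x_0$:
$$
h(\alpha x_0\beta\,|\,b_1|\dots|b_p) =
\alpha x_0\,|\,\beta\,|\,b_1|\dots|b_p.
$$
This is well defined because $\alpha \otimes \beta \mapsto \alpha
x_0\beta$ is an isomorphism $B_s \otimes B_t \cong B_{sx_0t}$. It
lands in $X_{p+1}$ because the concatenation of the words does not
change.

Number the bars of a tensor in $X_p$ by $0,\dots,p$, the $p$-th being
the invisible one between the last factor and the $0$-th. Then $d_i$
erases the $i$-th bar, and $c^a_i$ is the difference between inserting
$a$ just before it and just after it. The map $h$ creates a new bar
with number $0$ and raises the numbers of the old ones by $1$. Hence
on $X_p$, for $0 \leq i \leq p$, we have
$$
hc^a_i = c^a_{i+1}h, \qquad d_0h = \id, \qquad hd_i = d_{i+1}h,
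$$
the last identity for $p \geq 1$. By the first identity, $h$ sends
$K(X_p)$ into $K(X_{p+1})$. By the other two, $dh + hd = \id$ in
degrees $p \geq 1$. In degree $0$ we have $dh = \id - d_1h$, and
$d_1h$ vanishes on $K(X_0)$:
$$
d_1h(\alpha x_0\beta a - a\alpha x_0\beta) =
\beta a\alpha x_0 - \beta a\alpha x_0 = 0.
$$
Thus $h$ is a contracting homotopy for $K(X_\idot)$.
\end{proof}

\begin{theorem}[{\cite[Proposition 4.9]{K1}}]\label{main}
Let $A$ be an associative unital algebra over a field $k$, and let
$M_\#$ be any object of $\Sec(A\bimod_\#)$. Then the maps
\begin{align*}
HH_\idot(M_\#) &\to HH_\idot(L^\idot\tr_\#M_\#),\\
HC_\idot(M_\#) &\to HC_\idot(L^\idot\tr_\#M_\#),\\
HP_\idot(M_\#) &\to HP_\idot(L^\idot\tr_\#M_\#)
\end{align*}
induced by \eqref{natu} are isomorphisms.
\end{theorem}

\begin{proof}
By Lemma~\ref{proj}, we can choose the resolution so that each $Q_p$
is a direct sum of sections $P^n$. Both $K$ and $HC_\idot$ commute
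with direct sums, so by Lemma~\ref{key}, the first-quadrant spectral
sequence
$$
E^1_{p,q} = HC_q(K(Q_p)) \Rightarrow HC_{p+q}(K(Q_\idot))
$$
vanishes. By \eqref{ses}, the map $Q_\idot \to \tr_\#Q_\idot$ is then
an isomorphism on $HC_\idot$. As noted in Section~\ref{rec}, the same
follows for $HH_\idot$ and $HP_\idot$.
\end{proof}

In particular, taking $M_\# = A_\#$, we see that the cyclic homology
of the tensor category $A\bimod$ with its trace functor is the usual
$HC_\idot(A)$.

\section{Discussion}\label{disc}

Let us say precisely what has been saved. After the reduction to
$P^n$, the proof in \cite{K1} computes $\tr_\#P^n$ as a Kan extension
from a point. It then writes $P^n$ itself as a Kan extension from the
category $\Lambda_{[n]}$ of objects under $[n]$, and identifies the
coefficient system on $\Lambda_{[n]}$ with the pullback of the
Hochschild simplicial object of an auxiliary free bimodule. The
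homology of this pullback is found by the projection formula, the
K\"unneth formula, the interpretation of Hochschild homology as a
derived functor, and the contractibility of $\Lambda_{[n]}$. Both
sides come out as $A^{\otimes n}$. Two verifications are left
implicit: that the identification with a pullback, displayed on
objects, can be made compatible with morphisms, and that the resulting
isomorphism is the one induced by \eqref{natu}. Lemma~\ref{key}
replaces all of these steps. In particular, the last verification does
not arise, since we work with the kernel of the natural map itself.

With the K\"unneth formula gone, nothing depends on $k$ being a
field. The facts (i) and (ii) hold for modules over any commutative
ring, and all our formulas remain valid. Theorem~\ref{main} is
therefore true for any algebra over any commutative ring, with no
flatness assumption, the trace still being derived by projective
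resolutions in $\Sec(A\bimod_\#)$.

One can also replace $M_\#$ with an arbitrary complex of sections, and
so cover the whole triangulated category of coefficients introduced in
\cite{K1}. Indeed, the $P^n$ are small projective generators. By
\cite[Section 3.1]{Ke}, any complex then has a homotopically
projective resolution $Q_\idot$ with an exhaustive, termwise split
filtration $0 = Q^{(0)}_\idot \subset Q^{(1)}_\idot \subset \dots$
whose quotients are direct summands of direct sums of shifts of the
$P^n$. Lemma~\ref{key} and induction give $HC_\idot(K(Q^{(r)}_\idot))
= 0$ for every $r$. Cyclic homology commutes with filtered colimits,
so $HC_\idot(K(Q_\idot)) = 0$, and the proof ends as before.

The argument does use the algebra $A$, and not only the tensor
category of its bimodules. This is to be expected, since the left-hand
side of the theorem is defined by means of the forgetful functor to
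vector spaces.

\end{document}
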